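\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\sbse{Sb$_2$Se$_3$}
\def\pair{\mathrm{pair}}
\title{Electrical properties of chalcogenide glasses:\\
correlated barrier hopping beyond the pair approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The modified correlated barrier hopping (m-CBH) model, used to interpret
the a.c. conductivity of a-\sbse, is studied for the whole network of
defects, with no pair or mean-field approximation. At every temperature
the pair formula is shown to be a lower bound on the frequency-smoothed
dielectric response, and an explicit bound on its error is obtained. At
low temperature, up to the onset of percolation, the loss is found
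exactly. It is the usual $R_\omega^6$ law multiplied by a function
$G(\eta)=1+203\eta/240+\cdots$ of the number $\eta$ of neighbours within
the hopping distance, and $G$ is unbounded at the threshold. If the
reaction D$^+$ + D$^-\rightleftharpoons$ 2D$^0$ is allowed, bipolaron
hopping gives way to two-step single polaron hopping. The loss then
doubles, along a curve of fixed shape in the dilute limit.
\end{abstract}

\noindent{\bf PACS Nos~~~~72.20; 71.55}

\section{Introduction}

Chalcogenide glasses are used in memories and photovoltaic devices, and
a.c. conductivity is a standard probe of their charged defects. Pollak
and Geballe \cite{pg} described a.c. hopping as a sum over isolated pairs
of sites. Pike \cite{pike} made the barrier depend on the separation, and
Elliott \cite{ell77} applied this to bipolarons hopping between D$^+$ and
D$^-$ centres. Shimakawa \cite{shim} added two terms for single polarons
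on thermally generated D$^0$ centres. The resulting m-CBH formula is
reviewed in \cite{long,ell87}. Gautam et al. \cite{gautam} fitted it to
a-\sbse\ between 5 Hz and 100 kHz, and reported a sudden change from
bipolaron to single polaron hopping at 276--278 K.

The formula assumes that each pair relaxes alone and that the three
processes add. Several methods go beyond isolated pairs, notably the
cluster approximation \cite{bby,zvy}, the extended pair approximation
\cite{sb} and the effective medium and diffusion cluster approximations
\cite{ds}. Recently Lohmann et al. \cite{loh} have mapped many-particle
hopping onto a barrier model by factorising the occupation numbers. These
methods come without error bounds, and they treat one kind of carrier at
a site. Rigorous work on hopping between random sites has dealt mainly
with d.c. transport \cite{fss,fm}.

The full master equation for D$^+$, D$^0$ and D$^-$ centres is treated in
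this paper. The results give an error bound for the m-CBH formula, the
exact low temperature law which replaces it, the form of the change of
mechanism, and limits on the d.c. activation energy. The idea that finite
percolation clusters carry the a.c. response is due to \cite{bby,zvy}. It
is proved here for the interacting system, with the exact coefficient. No
new measurements or simulations are reported.

\section{Model Details}
\label{model}

The defects lie at Poisson distributed points $x_i$, of concentration
$N$, and carry charges $eq_i$ with $q_i=+1,0,-1$. In equilibrium the $q_i$
are independent, with probabilities $p_+=p_-$ and $p_0$, where
\be
\theta=p_0/p_+=\zeta e^{-\beta U/2},\qquad \beta=1/kT .
\ee
Here $U>0$ is the energy needed to form two D$^0$ centres and $\zeta$ is a
degeneracy factor. Two sites at distance $r$ can exchange their charges in
three ways. These are bipolaron hopping $(+,-)$, electron hopping $(0,+)$
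and hole hopping $(0,-)$, labelled $\alpha=b,1,2$. The rates are
$k_\alpha=\tau_0^{-1}e^{-\beta w_\alpha(r)}$, with
\be
w_b=\max(W_M-2a/r,\,0),\qquad w_{1,2}=\max(W_{1,2}-a/r,\,0),
\ee
and $a=4e^2/\epsilon$ in Gaussian units. By symmetry one may take
$W_1\le W_2$. As in the usual CBH model, disorder in the site energies and
Coulomb effects other than barrier lowering are left out.

The reaction which creates D$^0$ centres is included with a constant
$\kappa\ge0$. A pair $(0,0)$ goes to each of $(+,-)$ and $(-,+)$ at the
rate $\kappa k_1$, and detailed balance fixes the reverse rate as
$g=\kappa\theta^2k_1$. The case $\kappa=0$ has exactly the processes of
\cite{shim,gautam}. It is also the appropriate case if the reaction has a
large barrier of its own \cite{fa}. For $\kappa>0$ it is assumed that
recombination crosses the same barrier as an electron hop.

Sites closer than $R$ form clusters, with $\eta=4\pi NR^3/3$ neighbours
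per site on average. They percolate at $\eta_c\approx2.74$ \cite{lz}, that
is, at a radius $R_c$. Since the barriers saturate, hops are cut off at a
fixed length $\ell>2^{1/3}R_c$. The low temperature results do not depend
on $\ell$. Sums over sites are averaged by the Mecke formula \cite{lp}.
Three known facts about the clusters are used.
\begin{itemize}
\item[(P1)] For $\eta<\eta_c$ the number of sites in the cluster of a
given site has an exponentially decaying tail \cite{pen}.
\item[(P2)] For $\eta>\eta_c$ a cube of side $L$ is crossed between
opposite faces by at least $cL^2$ site-disjoint paths, with probability
tending to one \cite{tan,fm}.
\item[(P3)] Place a ball of radius $R_c/2$ on each site, and let
$\mathcal V$ be the volume of the component containing the origin. Then
$\Pr(\mathcal V\ge y)\int_0^y\Pr(\mathcal V\ge u)\,du\ge c$ for large $y$
(Theorem 1.3 of \cite{dm}, with $\beta_0=1$).
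\end{itemize}
Throughout, $c$ and $C$ denote positive constants independent of $T$.

Let $P=\sum q_ix_i$ be the dipole moment in a cube of side $L$. Let
$-A=-\sum A_{ij}$ be the generator of the master equation, and let
$\langle\ ,\ \rangle$ be the equilibrium scalar product, summed over the
three directions. Linear response gives the complex conductivity
\be
\sigma(\omega)=\frac{e^2\beta}{3}\,i\omega\,\chi(i\omega),\qquad
\chi(z)=\lim_{L\to\infty}L^{-3}\,\overline{X(z)},\qquad
X(z)=\langle P,A(z+A)^{-1}P\rangle ,
\label{kubo}
\ee
where the bar is the average over positions. Its real part is written
$\sigma'$. For $\lambda>0$, diagonalising $A$ gives
\be
X(\lambda)=\min_f\left\{\|P-f\|^2+\lambda^{-1}\langle f,Af\rangle\right\},
\qquad \langle f,Af\rangle=\sum J\,|\Delta f|^2 .
\label{var}
\ee
The sum runs over transitions, $J$ is the equilibrium flux of a
transition, and the minimum is at $f=\lambda(\lambda+A)^{-1}P$. Deleting
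transitions lowers $X$, and $X$ is additive over disconnected parts. Also
$\overline X\le\overline{\langle P,AP\rangle}/\lambda=O(L^3)$. Hence the
limit in Eqn.~\ref{kubo} exists along $L=2^j$ for $z>0$. Each $X(z)$ is a
positive combination of terms $1/(z+\gamma)$ with $\gamma\ge0$. By
Vitali's theorem the limit therefore exists for all $z$ off the negative
axis, and it has the same form. Its $1/z$ term gives the hopping d.c.
conductivity $\sigma_{dc}$, and $\sigma'(\omega)\ge\sigma_{dc}$.

\section{Results and Discussion}

\subsection{Dipolar behaviour at any temperature}

For a pair $ij$, let $\varphi_\alpha=(q_i-q_j)(x_i-x_j)/2$ when the two
charges are those exchanged in process $\alpha$, and $\varphi_\alpha=0$
otherwise. These are orthogonal eigenfunctions of $A_{ij}$, with
eigenvalues
\be
\Gamma_b=2k_b+g,\qquad\Gamma_1=2k_1,\qquad\Gamma_2=2k_2 .
\label{rates}
\ee
The remainder $P-\sum\varphi_\alpha$ is conserved by $A_{ij}$. Put
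$\mu_\alpha=\Gamma_\alpha/(\Gamma_\alpha+\lambda)$ and
$M_\alpha=N\int r^2\mu_\alpha\,d^3r$. The sum over isolated pairs is then
$\chi_\pair=\chi_b+\chi_1+\chi_2$, with
\be
\chi_b=\tfrac14N(1-p_0)^2M_b,\qquad
\chi_{1,2}=\tfrac18Np_0(1-p_0)M_{1,2}.
\label{pair}
\ee
For $\kappa=0$ this is the m-CBH expression, before the integrals over $r$
are approximated. Its accuracy is controlled by
$\eta_\lambda=N\int(\mu_b+\mu_1+\mu_2)\,d^3r$, the mean number of partners
with which a site can exchange charge in the time $1/\lambda$.

\medskip\noindent{\bf Result 1.} {\it For all $T$, $N$, $\kappa$ and
$\lambda>0$, $\chi(\lambda)\ge\chi_\pair(\lambda)$. If $\kappa=0$,
$p_0\le1/2$ and $\eta_\lambda<1$, then}
\be
1\le\frac{\chi(\lambda)}{\chi_\pair(\lambda)}
\le1+\frac{16\,\eta_\lambda}{(1-\eta_\lambda)^2}.
\label{r1}
\ee

The quantity $\chi(\lambda)$ can be measured. If $\Delta\epsilon'$ is the
hopping part of the dielectric constant, then
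\[
\frac{4\pi e^2\beta}{3}\chi(\lambda)=\frac{4\pi\sigma_{dc}}{\lambda}
+\frac2\pi\int_0^\infty
\frac{\lambda\,\Delta\epsilon'(\omega)}{\lambda^2+\omega^2}\,d\omega .
\]
Thus Eqn.~\ref{r1} concerns the capacitance smoothed around
$\omega=\lambda$. It is uniform in $p_0$, so it holds whether bipolarons
or single polarons dominate.

\medskip\noindent{\it Lower bound.} Let
$h_{ij}=\sum_\alpha\mu_\alpha\varphi_\alpha$ and $h=\sum h_{ij}$.
Completing squares gives, for any $f$,
\[
\|P-f\|^2\ge2\langle h,P-f\rangle-\|h\|^2,\qquad
\lambda^{-1}\langle f,A_{ij}f\rangle-2\langle h_{ij},f\rangle
\ge-\lambda\langle h_{ij},A_{ij}^{-1}h_{ij}\rangle .
\]
Therefore $X\ge2\langle h,P\rangle-\|h\|^2
-\lambda\sum\langle h_{ij},A_{ij}^{-1}h_{ij}\rangle$. Each mode
contributes $(2\mu-\mu^2-\lambda\mu^2/\Gamma)\|\varphi\|^2
=\mu\|\varphi\|^2$, and these terms add up to $\chi_\pair$. It remains to
treat the cross terms in $\|h\|^2$. For disjoint pairs they vanish, by
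independence. For pairs $ij$ and $ik$ they are
$(x_i-x_j)\cdot(x_i-x_k)$ times a function of $r_{ij}$ and $r_{ik}$. This
averages to zero over directions, apart from a surface term $O(L^2)$.

\medskip\noindent{\it Upper bound.} For $\kappa=0$, $A$ is a sum of terms
$\Gamma\Pi$, one for each pair and process. Such a term will be called a
bond. Here $\Pi$ is the orthogonal projection on functions which are odd
under the corresponding exchange. The network is compared with a
percolation problem, in the spirit of \cite{lyons}.

Remove one bond from the functional in Eqn.~\ref{var}, and call the rest
$Q(f)$. Let $f_0$ minimise $Q$ on some linear space of functions, and let
$f_1$ minimise it there under the further condition $\Pi f=0$. Since $Q$
contains $\|P-f\|^2$,
\[
d=Q(f_1)-Q(f_0)\ge\|f_1-f_0\|^2\ge\|\Pi f_0\|^2 .
\]
For the trial function $f=(1-\mu)f_0+\mu f_1$ it follows that
\[
Q(f)+\frac\Gamma\lambda\|\Pi f\|^2
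=Q(f_0)+\mu^2d+\mu(1-\mu)\|\Pi f_0\|^2\le(1-\mu)Q(f_0)+\mu Q(f_1).
\]
So the average minimum can only increase if the bond is replaced by the
condition $\Pi f=0$ with probability $\mu$, and is deleted otherwise. This
is done for all bonds in turn. Then $X$ is at most the average of
$\min\|P-f\|^2$ over functions invariant under the retained exchanges.

Take $f=\sum f_K$, summed over the components $K$ formed by the retained
bonds. In the choices below the differences $P_K-f_K$ have mean zero, so
their squared norms add. For a component of two sites, take $P_K-f_K$ to
be the sum of the retained $\varphi_\alpha$. These components give at most
$\chi_\pair$.

For a set $K$ of $\nu$ sites, with centroid $c_K$ and total charge $q_K$,
write
\be
I(K)=\sum_{i\in K}|x_i-c_K|^2=\frac1\nu\sum_{i<j}r_{ij}^2 .
\label{inertia}
\ee
Let $K$ be a component with $\nu\ge3$. The number of D$^0$ centres in it
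is conserved. On states with no D$^0$, take $f_K=\sum q_Bc_B$, summed over
the subclusters $B$ formed by bipolaron bonds. These states contribute at
most $(1-p_0)^2\sum I(B)$. On the other states take $f_K=q_Kc_K$. Summing
over the position of a D$^0$ shows that they contribute at most
$\nu p_0(1-p_0)I(K)$.

Two sites of such a component are either joined by a self-avoiding path
of $j\ge2$ bonds, or joined by one bond with a further bond to a third
site. The steps of a path are independent and isotropic, so their squared
lengths add. With $M=M_b+M_1+M_2$, the sum $\sum r_{ij}^2$ per unit volume
is therefore at most $NMD/2$, where
\[
D=2\eta_\lambda+\sum_{j\ge2}j\eta_\lambda^{\,j-1}
\le\frac{4\eta_\lambda}{(1-\eta_\lambda)^2}.
\]
For pairs in the same subcluster $B$, the same bound holds with $M_b$ in
place of $M$. Equations \ref{pair} and \ref{inertia} now give
\[
\chi-\chi_\pair\le
D\left[\Big(1+\frac{2p_0}{1-p_0}\Big)\chi_b+4\chi_1+4\chi_2\right]
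\le4D\chi_\pair ,
\]
which is Eqn.~\ref{r1}.

\subsection{CBH model for the whole network}
\label{net}

The loss itself can be found exactly at low temperature, with no
restriction to small $\eta$. Define
\be
E=kT\ln(1/\omega\tau_0),\qquad
E_c=\min\{w_b(R_c),\ U/2+w_1(R_c)\}.
\ee
The barrier for interchanging D$^+$ and D$^-$ is $w=w_b$ if $\kappa=0$,
and $w=\min(w_b,\,U+w_1)$ if $\kappa>0$. The second route passes through
the state D$^0$D$^0$. The hopping distance $R_\omega$ is the solution of
$w(R_\omega)=E$, so that
\be
R_\omega=\frac{na}{W-E}.
\ee
Here $n=2$ and $W=W_M$ when the direct route is lower, while $n=1$ and
$W=W_1+U$ when the two-step route is lower.

Add two sites at distance $R$ to the Poisson system, and join all sites
whose distance is strictly less than $R$. Let $K$ and $K'$ be the clusters
of the added sites, with $\nu$ and $\nu'$ members. Put
\be
G(\eta)=\frac2{R^2}\;\overline{\frac{\nu\nu'}{\nu+\nu'}\,|c_K-c_{K'}|^2}.
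\label{G}
\ee
The averaged quantity is zero if $K=K'$. Otherwise it equals
$I(K\cup K')-I(K)-I(K')$, the merging cost of Ward \cite{ward}. By
scaling, $G$ depends only on $\eta$.

\medskip\noindent{\bf Result 2.} {\it Let $\kappa\ge0$ and $0<E<E_c$,
apart from a finite set of values of $E$ given below. As $T\to0$ at fixed
$E$,}
\be
\sigma'(\omega)=\frac{\pi^2\epsilon N^2\,\omega R_\omega^6}{24\,n}\;
G\!\left(\tfrac43\pi NR_\omega^3\right)[1+o(1)].
\label{r2}
\ee

For $n=2$ and $G=1$ this is the bipolaron formula, Eqn.~4 of
\cite{gautam}, with $NN_p$ the product of the D$^+$ and D$^-$
concentrations. The separate single polaron terms do not survive in this
limit. This is so even for $E>W_1$, where their hopping distance
$a/(W_1-E)$ has diverged. The derivation is in five steps. In it
$\lambda=\tau_0^{-1}e^{-\beta E}$ and $t>0$ is fixed.

\medskip\noindent{\it (a) Removal of the slow hops.} Choose $\rho<R_c$ so
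that $E_\rho=\min\{w_b(\rho),U/2+w_1(\rho)\}$ exceeds $E$. Join sites
closer than $\rho$, and let $\chi^\rho$ be the response when hops between
different clusters are deleted. Then $\chi^\rho\le\chi$.

For the reverse bound, use in Eqn.~\ref{var} the sum of the minimisers
$f_K$ of the separate clusters. Each $f_K$ is an average of $P_K$ over
states of the same total charge. Hence $|f_K-q_Kx_i|\le\nu^2\rho$ for any
$i\in K$. A hop between clusters of sizes $\nu$ and $\nu'$ thus changes
$f$ by at most $2\ell+2\rho(\nu^2+\nu'^2)$. The total flux through a pair
with $r\ge\rho$ is at most $C\tau_0^{-1}e^{-\beta E_\rho}$. By (P1),
\be
0\le\chi(t\lambda)-\chi^\rho(t\lambda)\le Ce^{-\beta(E_\rho-E)}.
\label{cut}
\ee

\noindent{\it (b) A single cluster.} Put the origin at a site of $K$. Then
$|P_K|\le\nu^2\rho$ and $X_K\le\nu^4\rho^2$. Up to a factor $C^{\pm\nu}$,
the flux of a transition in $K$ is $\tau_0^{-1}e^{-\beta S}$, where
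\[
S(r)=mU/2+w_\alpha(r)
\]
and $m$ is the number of D$^0$ centres in $K$. For the reaction,
$\alpha=1$ and $m$ is the larger of the numbers before and after. A
solution of $S(r)=E$ will be called a critical length. There are finitely
many of these, and all are less than $\rho$.

The excluded values of $E$ are the multiples of $U/2$ and the values at
which two different functions $S(r)$ cross. Each critical length then
belongs to just one function $S$, whose slope $S'$ there is positive.

Group the states of $K$ into classes connected by transitions with $S<E$.
Let $V_K$ be the mean square deviation of $P_K$ from its class average,
and let $\Delta=\min|S-E|$ over the transitions in $K$. Taking the class
average as trial function gives
$X_K(t\lambda)\le V_K+C^\nu e^{-\beta\Delta}$.

Conversely, the minimiser obeys $J|\Delta f|^2\le t\lambda\nu^4\rho^2$ on
every transition. A class has at most $3^\nu$ states, so $f$ varies by at
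most $C^\nu e^{-\beta\Delta/2}$ within a class. This gives
$X_K(t\lambda)\ge V_K-C^\nu e^{-\beta\Delta/2}$. Since $V_K$ does not
depend on $t$,
\be
|X_K(\lambda)-X_K(t\lambda)|
\le\min\left(\nu^4\rho^2,\ C^\nu e^{-\beta\Delta/2}\right).
\label{dom}
\ee

\noindent{\it (c) Sum over clusters.} Assign each cluster with $\nu\ge2$
to that pair of its sites whose separation $r$ is nearest to a critical
length $R'$. Then $r<2\rho$ and $\Delta\ge c|r-R'|$. By the Mecke formula,
\be
\chi^\rho(\lambda)-\chi^\rho(t\lambda)=2\pi N^2\int_0^{2\rho}r^2\,dr\;
\overline{[X_K(\lambda)-X_K(t\lambda)]\,{\bf 1}}\,.
\label{mecke}
\ee
Here two sites are added at distance $r$, and ${\bf 1}$ indicates that
they are the assigned pair of one cluster $K$.

Substitute $r=R'+u/\beta$ near each critical length. The size of $K$ is at
most $\nu_*$, defined as two plus the number of Poisson sites in clusters
which come within $3\rho$ of the first added site. By Eqn.~\ref{dom}, the
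integrand is bounded by a constant times
$\min(\nu_*^4\rho^2,C^{\nu_*}e^{-c|u|})$. The integral of this over $u$ is
$O(\nu_*^5)$, which has a finite mean by (P1). The limit $\beta\to\infty$
may therefore be taken at fixed $u$ and fixed Poisson sites.

With probability one no other separation is critical or equal to $\rho$,
so the added pair is eventually the assigned one. For a transition which
is not critical, $J/t\lambda$ tends to $\infty$ or $0$, according as $S<E$
or $S>E$. For a critical transition it tends to a positive constant $c_J$
times $e^{-S'u}/t$. The equilibrium law tends to the uniform law on states
with no D$^0$, whose norm is written $\|\ \|_0$. Hence
$X_K(t\lambda)\to Y(S'u+\ln t)$, where
\[
Y(v)=\min_f\Big\{\|P_K-f\|_0^2
+e^{-v}\sum_{\rm critical}c_J|\Delta f|^2\Big\}
\]
and $f$ is constant along non-critical transitions with $S<E$. Indeed, the
upper bound follows from a fixed trial function. The lower bound follows
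by passing to a convergent subsequence of the minimisers, which are
bounded by $\nu^2\rho$.

The function $Y$ is bounded and monotonic. Whatever its shape,
\be
\int_{-\infty}^\infty[Y(S'u)-Y(S'u+\ln t)]\,du
=\frac{Y(-\infty)-Y(\infty)}{S'}\,\ln t .
\label{shift}
\ee
The values $Y(\mp\infty)$ are the mean square deviations from the class
average, in the norm $\|\ \|_0$, for $r$ just below and just above $R'$.

\medskip\noindent{\it (d) The classes.} Only classes which contain a state
with no D$^0$ now matter. In these $m$ is even, and $m=0$ if $\kappa=0$.
Every transition in them is either a bipolaron hop, with $S\ge w_b$, or
has $m\ge2$ and $S\ge U+w_1$. Thus only pairs with $w(r)<E$ are used, and
the total charge is conserved in each cluster $B$ formed by joining sites
closer than $R_\omega$.

Conversely, D$^+$ and D$^-$ can be interchanged on every such pair, either
directly or through D$^0$D$^0$. These interchanges generate all
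permutations of each $B$. The class average of $P_K$ is therefore
$\sum q_Bc_B$, and the mean square deviation is $\sum I(B)$.

It follows that the jump in Eqn.~\ref{shift} vanishes unless
$R'=R_\omega$. There it is the merging cost in Eqn.~\ref{G}, and
$S'=na/R_\omega^2$. Equations \ref{cut}, \ref{mecke} and \ref{shift} give
\be
\beta[\chi(\lambda)-\chi(t\lambda)]\to H\ln t,\qquad
H=\frac{\pi N^2R_\omega^6\,G}{na}.
\label{H}
\ee

\noindent{\it (e) Real frequencies.} The function
$\Psi(z)=\beta[\chi(\lambda)-\chi(z\lambda)]/(z-1)$ is again a positive
combination of terms $1/(z+\gamma)$. On compact sets off the negative axis
it is therefore bounded by a constant times $\Psi(2)$. By Vitali's
theorem, Eqn.~\ref{H} holds for complex $t$ as well. Taking $t=i$ and
$\lambda=\omega$ gives $-\beta\,{\rm Im}\,\chi(i\omega)\to\pi H/2$. With
Eqn.~\ref{kubo} and $e^2/a=\epsilon/4$, this is Eqn.~\ref{r2}.

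\subsection{Dependence on defect concentration}

The network factor has the properties
\be
G(\eta)=1+\frac{203}{240}\,\eta+O(\eta^2),\qquad
\limsup_{\eta\uparrow\eta_c}G(\eta)=\infty .
\label{Gprop}
\ee

To obtain the expansion, take $R=1$, with the added sites at $0$ and $x$.
The terms of Eqn.~\ref{G} with $j$ further sites in $K\cup K'$ are
$O((C|\eta|)^j)$, by counting spanning trees. So $G$ is analytic near
$\eta=0$.

Measure volumes in units of $4\pi/3$. The two unit balls overlap in a lens
of volume $5/16$, so their union has volume $27/16$. An empty union has
weight 1, and a site in the lens gives weight 0. A site $y$ in the first
ball only gives weight $\frac43|x-y/2|^2$.

The integral of $|x-y/2|^2=1-x\cdot y+y^2/4$ over the whole ball is
$23/20$. Over the lens it is $5/16-5/32+7/160=1/5$. The first order
coefficient is therefore
\[
2\cdot\frac43\left(\frac{23}{20}-\frac15\right)-\frac{27}{16}
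=\frac{203}{240}.
\]

For the second property, note that (P1) bounds $G$ away from $\eta_c$.
Suppose that it is bounded up to $\eta_c$. Let $b^2=I(K)/\nu$ for the
cluster of a typical site. Adding the bonds in order of length gives
\[
\overline{b^2}=\pi N\int_0^Rr^4\,G(\tfrac43\pi Nr^3)\,dr ,
\]
which is then bounded for $R<R_c$. Hence $\Pr(b>b_0)\le C/b_0^2$.

If $b\le b_0$ and $\nu\ge j$, at least half of the sites of the cluster
lie within $\sqrt2\,b_0$ of its centroid. Each of them has at least $j/2$
sites within a distance $3b_0$. For $b_0=cj^{1/3}$ with $c$ small, the
Poisson probability of this is exponentially small in $j$. Thus
$\Pr(\nu\ge j)\le Cj^{-2/3}$ uniformly in $R<R_c$, and so also at $R_c$.

The volume of a cluster of balls is at most a constant times $\nu$.
Summing over the balls which cover the origin gives
$\Pr(\mathcal V\ge y)\le Cy^{-2/3}$. The product in (P3) is then
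$O(y^{-1/3})$, which is a contradiction.

The exponent $s$ in $\sigma'\propto\omega^s$ is measured as a slope between
two frequencies. If these correspond to $E_1$ and $E_2$, Eqn.~\ref{r2}
gives
\[
s=1-kT\,\frac{\ln H(E_2)-\ln H(E_1)}{E_2-E_1}+o(kT).
\]
For a narrow interval on one branch, and to first order in $kT$, this
becomes
\be
s=1-\frac{kT}{W-E}\left[6+\frac{203}{80}\,\eta+O(\eta^2)\right].
\label{s}
\ee
The familiar coefficient 6 is the value at zero concentration. A fit which
uses it underestimates $W-E$ by the factor $1+203\eta/480+O(\eta^2)$. The
amplitude of the pair formula can be wrong by an arbitrarily large factor
when $R_\omega$ approaches $R_c$.

\subsection{Change from bipolaron to single polaron hopping}

For $\kappa>0$ the two routes have equal barriers at
\[
R_*=\frac{a}{W_M-W_1-U},\qquad E_*=2(W_1+U)-W_M .
\]
Suppose that $U<E_*<E_c$. As $E$ rises through $E_*$, $R_\omega$ is
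continuous while $n$ falls from 2 to 1. By Eqn.~\ref{r2}, the limiting
value of $\sigma'/(\omega R_\omega^6G)$ doubles, at every concentration.
Whether the two electrons move together or in turn is an old question
\cite{long,ell87}, and this factor distinguishes the two cases. The step
is resolved as follows.

\medskip\noindent{\bf Result 3.} {\it Let $E_*$ not be a multiple of
$U/2$, and put $\omega_*=(\kappa^2\zeta^4/2\tau_0)e^{-\beta E_*}$. Let
$T\to0$ at fixed $x=\omega/\omega_*$, and then $N\to0$. Then}
\be
\frac{48\,\sigma'(\omega)}{\pi^2\epsilon N^2\omega R_*^6}\to
F(x)=1+\frac2\pi\int_0^\infty
\frac{x\,d\xi}{(\xi^2+x^2)\sqrt{1+4\xi}} .
\label{r3}
\ee
{\it The function $F$ falls from 2 to 1, and
$0<-d\ln F/d\ln x\le1/8$.}

\medskip
Equations \ref{cut} and \ref{dom}, and the bound on the integrand in step
(c), remain valid at $E_*$. The length $\rho$ may be kept fixed as
$N\to0$. Clusters of three or more sites then contribute $O(N^3)$ to
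$\Psi(2)$, and hence to $\Psi(i)$. The effect of the deleted hops tends to
zero on the real axis, and so at $z=i$ by Vitali's theorem. A pair is
isolated with probability $1-O(N)$, and its modes $\alpha=1,2$ have
exponentially small weight. Only the mode $\Gamma_b$ of isolated pairs is
left.

Near $R_*$ the combination $g^2/2k_b$ is independent of $r$ and equals
$\omega_*$. With $y=2k_b/g\propto e^{\beta a/r}$, Eqn.~\ref{rates} reads
$\Gamma_b=\omega_*\xi$, where $\xi=y(1+y)$. Also
\[
|dr|=\frac{r^2}{\beta a}\frac{dy}{y}
=\frac{r^2}{2\beta a}\left(1+\frac1{\sqrt{1+4\xi}}\right)\frac{d\xi}{\xi}.
\]
The Debye loss $x\xi/(\xi^2+x^2)$ confines $r$ to $R_*+O(kT)$. Inserting
this in Eqns.~\ref{kubo} and \ref{pair} gives Eqn.~\ref{r3}.

Finally, $F(x)$ is an average of $1+v$, where $v=(1+4\xi)^{-1/2}$, with a
fixed positive weight in $\xi/x$. The bound on its slope follows from
$-dv/d\ln\xi=(1+v)\,v(1-v)/2\le(1+v)/8$.

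The loss in Eqn.~\ref{r3} thus has a dip in its local exponent, of a depth
which does not shrink on cooling. The two-step loss carries no Boltzmann
factor for the D$^0$ concentration. Its pair formula may be compared with
the electron term $\pi^2\epsilon N^2p_0p_+\omega[a/(W_1-E)]^6/24$ of the
m-CBH model. For small $p_0$ the ratio of the latter to the former is
\[
\frac\zeta4\,e^{-\beta U/2}\left(1+\frac U{W_1-E}\right)^6 ,
\]
which is at most $\zeta/4$ whenever $W_1-E\ge12kT$. If the reaction is
active, the process omitted from the m-CBH formula is then of at least the
same order as the one retained.

\subsection{Onset of d.c. conduction and a-\sbse}

The remaining frequencies are covered on the exponential scale. Put
$E_c'=\min\{w_b(R_c),\ U/2+w_1(2^{1/3}R_c)\}$.

\medskip\noindent{\bf Result 4.} {\it As $T\to0$, uniformly for
$\omega\tau_0\le e^{-\beta E_c}$,}
\be
e^{-\beta[E_c'+o(1)]}\le\sigma_{dc}\le\sigma'(\omega)
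\le e^{-\beta[E_c-o(1)]} .
\label{r4}
\ee
{\it Here $E_c'-E_c\le(1-2^{-1/3})\,a/R_c$, and $E_c'=E_c$ if
$w_b(R_c)\le U/2+w_1(R_c)$.}

\medskip
The last statement follows from the definitions. For the upper bound, note
that $\omega^2\gamma/(\gamma^2+\omega^2)\le
2\lambda\gamma/(\gamma+\lambda)$ when $\lambda\ge\omega$. Hence
$\sigma'(\omega)\le\frac23e^2\beta\lambda\chi(\lambda)$. Step (a) and (P1)
show that $\chi(\lambda)$ stays bounded for
$\lambda=\tau_0^{-1}e^{-\beta E}$ with any $E<E_c$.

The lower bound is a critical path argument \cite{ahl}. Keep only the
process $b$, or only the process 1. The participating sites are then
fixed. They form a Poisson system whose concentration tends to $N$ or
$N/2$ respectively. Their charges take two values, with a variance $v_q$
equal to 1 or of order $e^{-\beta U/2}$. Exchanges preserve functions
linear in the charges \cite{rich}, so Eqn.~\ref{var} reduces to
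\[
v_q\min_\phi\Big\{\sum_i|x_i-\phi_i|^2
+\lambda^{-1}\sum_{i<j}k_\alpha(r_{ij})\,|\phi_i-\phi_j|^2\Big\}.
\]

Keep the hops up to a length $R'$ just above $R_c$ or $2^{1/3}R_c$
respectively. Apply (P2) at a fixed supercritical concentration slightly
below the limiting one. There are $cL^2$ disjoint crossing paths. Since
the cube has $O(L^3)$ sites, half of them have at most $CL$ steps. On each
of these, either an end site has $|x_i-\phi_i|\ge L/4$, or
$\sum|\Delta\phi|^2\ge cL$. Letting $L\to\infty$ gives
$\lambda\chi(\lambda)\ge c\,v_qk_\alpha(R')$ for every $\lambda>0$. This
proves Eqn.~\ref{r4}.

For the illustrative values $N=10^{18}$ cm$^{-3}$ and $\epsilon=10$, one
finds $R_c\approx87$~\AA. The activation energy of d.c. hopping is then
fixed to within 0.014 eV.

The d.c. activation energy measured in a-\sbse\ is 0.42--0.43 eV
\cite{gautam}. If $\tau_0=10^{-12}$ s is assumed, the measured frequencies
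at 277 K correspond to $E$ between 0.34 and 0.58 eV, a range which
contains this energy. Should the d.c. current be carried by hopping rather
than in a band, the defects would percolate inside the measured range.
The pair formula could not then be used there, and Eqn.~\ref{r1} provides
a test of any fitted set of parameters.

The change of mechanism in Eqn.~\ref{r3} is gradual on the scale of a few
kelvin. Even for $E_*$ as large as the band gap of 1.2 eV, $\ln x$ changes
by less than 0.37 between 276 and 278 K. Hence $F$ changes by less than
5\%. The reported sudden change is therefore not explained by this
mechanism. The data of \cite{gautam} have not been refitted here.

\section{Conclusion}

The m-CBH model has been treated as a many-electron problem on the whole
defect network. The sum over pairs is a lower bound on the smoothed
dielectric response at every temperature. For the three standard processes
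its relative error is at most $16\eta_\lambda/(1-\eta_\lambda)^2$. At low
temperature and $E<E_c$ the loss is given exactly by Eqn.~\ref{r2}, which
corrects both the amplitude and the exponent $s$ of the pair theory. When
D$^0$ centres can be created and annihilated, single polarons take over by
a two-step interchange of D$^+$ and D$^-$, and the loss doubles. Results
2--4 are low temperature limits, for which no numerical error bound is
claimed. The shape of the spectrum at the onset of d.c. conduction remains
open.

\end{document}
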